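\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[authoryear]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Pb}{P}
\newcommand{\bF}{\bar F}
\newcommand{\bt}{\bar t}
\newcommand{\one}{\mathbf 1}

\title{Calling Overtime to Motivate:\\ Optimal Contests with a Decreasing Hazard Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal has a fixed prize and wants several agents to work as much as possible. She observes their successes but not their efforts, and she designs the feedback, the prize allocation, and the termination rule. The problem has been solved for a constant hazard rate of success. I solve it for a decreasing hazard rate, under a regularity condition and with at least three agents. The optimal contest runs for a fixed regular time, after which the winner is secretly drawn among the successful agents. If nobody has succeeded, a sudden-death overtime follows. If somebody has, the principal sometimes stages a mock overtime. Every optimal contest induces the same distribution of each agent's effort. Without the regularity condition, a contest of this form is optimal up to an error that is exponentially small in the number of agents.

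\medskip
{\footnotesize\noindent\textbf{Keywords:} dynamic contests, feedback, moral hazard, deadlines.\\
\textbf{JEL Classification Numbers:} D82, D83, D86, M51.}
\end{abstract}

\section{Introduction}

Many organizations reward a long stretch of work with a single prize. A law firm has one opening for a partner, and its associates compete for it over several years. The firm values all the hours they put in, but it judges them by coarse evidence, such as whether they have won the confidence of an important client. It often sees this evidence before the associates do, so it can choose what to tell them and when.

In such settings failure is discouraging. An associate who has worked for years without a success is less likely to have what it takes, and another month of his work is less likely to pay off. His hazard rate of success falls with his past effort.

This paper studies how a contest should be run when the hazard rate falls. I ask: When should the contest end, who should win, and what should the contestants hear along the way? I use the model of \citet{egkr}. Each agent privately chooses when to work and can succeed at most once. Only the principal observes successes. She commits to any feedback policy, prize allocation rule, and termination rule, and she maximizes total effort.

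For a constant hazard rate, \citet{egkr} find contests that award the whole prize and leave the agents no rent. Such contests are clearly optimal. With a decreasing hazard rate this argument is unavailable. An agent who secretly rests has a higher hazard rate than the principal thinks, and so every agent who works earns a rent. The principal must weigh these rents against the risk of leaving the prize unspent. To my knowledge, the optimal contest for this case has not been known.

I show that it is described by three dates. Until the first date, which may be zero, the principal is silent. Afterwards she tells each agent about his own success at once. The second date closes \emph{regular time}, and the agents who have succeeded by then enter a lottery for the prize. If there are none, the contest goes to \emph{overtime}, in which the first success wins. At the third date the principal gives up.

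The principal also calls overtime, with positive probability, when the prize is already gone. In a real overtime a success earns the whole prize, which is more than is needed to keep an agent working. A \emph{mock overtime} turns the excess into effort. Its length is drawn so that an agent, who cannot tell the two apart, is just willing to go on.

These features are necessary. In every optimal contest, each agent faces the same random deadline, whose distribution has two atoms and a positive density between them. Late successes are ranked by speed, and agents sometimes work past the point at which they could still win.

The exact solution requires a regularity condition, which holds in standard models of unknown ability. It covers every prize size when there are at least three agents. With two agents it requires one more inequality, which holds whenever there is no silent phase. For smooth hazard rates that violate the regularity condition, I prove optimality only up to an exponentially small error.

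\section{Related literature}

The paper belongs to the \emph{literature on feedback in dynamic contests}. The model comes from \citet{egkr}, and so do the egalitarian lottery and the use of extensions to avoid wasting the prize. In their optimal contests, a success earns an expected share of the prize that does not depend on its date. Here that share varies over time, and the prize is sometimes withheld.

The closest recent paper is by \citet{egr26}. They obtain as optimal a weighted raffle. Feedback is withheld in an early phase, players then continue until they succeed, and early successes receive more tickets.\footnote{My comparison is with the design as summarized in their abstract.} Regular time in my contest has the same shape, and I claim no novelty for it. What is new is the real and mock overtime, and the proof that they are optimal and necessary when the hazard rate falls. Proposition \ref{p:unique} implies that a raffle alone, with or without a fixed deadline, is not optimal here.

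\citet{hkl} and \citet{bem} study contests in which agents learn about a common state and the designer wants an innovation. In my model the agents' prospects are independent and the designer wants effort. \citet{aoyagi} and \citet{ederer} study interim feedback in two-period tournaments with a given prize rule.

The paper also draws on the \emph{literature on dynamic moral hazard and information design}. The rent from postponing effort is familiar from \citet{bh}. \citet{egr25} design pay and feedback for a single agent when there is no fixed prize. They introduce the silent phase and derive the cheapest rewards from the constraints that deter brief pauses. My Lemmas \ref{l:bench} and \ref{l:ic} adapt this idea to contests, where the deadline is random and depends on the rivals. \citet{senkov} uses postponed disclosure of success, and a Lagrangian over the distribution of a deadline, in a persuasion problem with one receiver. The multiplier that I attach to a success works like a virtual value in \citet{myerson}, and my budget equation is a binding feasibility constraint of the kind in \citet{border}. The proofs below do not rely on any of these results.

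\section{The model}

\subsection{Setup}

There are a principal (she) and $n\ge2$ agents (he). Time is continuous, the horizon is infinite, and nobody discounts. The principal has a prize worth $1$ to each agent and nothing to her. At each date $t$, agent $i$ privately chooses effort $a_{it}\in[0,1]$ at flow cost $ca_{it}$.\footnote{All results hold also when effort is restricted to $\{0,1\}$. The optimal contest uses only these two levels, and the proof of Lemma \ref{l:ic} covers both cases.}

Agent $i$ \emph{succeeds} when his cumulative effort reaches a threshold $\theta_i\in(0,\infty]$. The thresholds are unobserved and independent. Each has distribution $F$, survival function $\bF=1-F$, density $f$, and hazard rate $\lambda=f/\bF$. It is convenient to work with
\[
h\coloneqq 1/\lambda,\qquad g\coloneqq h'/\bF,\qquad A(t)\coloneqq\int_0^t\bF(u)\,du .
\]
The hazard rate is decreasing: $h$ is positive and continuously differentiable, with $h'>0$ on $[0,\infty)$. Hence $f=\bF/h$ is continuously differentiable and decreasing. I assume $\lambda(\infty)<c<\lambda(0)$ and define $\bt$ by $c\,h(\bt)=1$. After $\bt$ units of effort, even the whole prize does not justify further work.

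The principal observes successes. An agent observes only his own effort and the messages he receives. At the outset the principal commits to a \emph{contest}, which has three parts:
\begin{itemize}
\item a feedback policy, which sends arbitrary private or public messages;
\item a termination rule, after which no effort is possible;
\item a prize rule, which gives the agents winning probabilities that sum to at most one.
\end{itemize}
Each part may depend on the successes observed so far and on a private randomization device.

An agent's payoff is his probability of winning less his expected cost. The principal chooses a contest and a Nash equilibrium of it to maximize expected total effort, $\E\sum_i\int_0^\infty a_{it}\,dt$.

I write $\wedge$ and $\vee$ for minimum and maximum, and $\theta_{\min}\coloneqq\min_i\theta_i$. The minimum of $n-1$ thresholds is denoted by $M$, so that $\Pb(M>t)=\bF(t)^{n-1}$.

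\subsection{Discussion of assumptions}

The class of contests is unrestricted. The principal may treat agents unequally, ask them to pause and resume, approach them one at a time, or tell them about their rivals. Equilibria may be mixed or asymmetric.

For the exact solution I use the following regularity condition.

\begin{assumption}\label{a:reg}
The function $g=h'/\bF$ is strictly increasing.
\end{assumption}

It holds whenever $h$ is convex, and this covers two standard models of unknown ability. In the first, an agent is able with probability $\pi$ and then succeeds at rate $\lambda_0$, and otherwise he never succeeds. Then $h(t)=\big(1+\frac{1-\pi}{\pi}e^{\lambda_0t}\big)/\lambda_0$. In the second, his success rate has a gamma distribution, and $h$ is affine. Section \ref{s:general} drops the assumption.

\section{Deadline and silence benchmarks}

I first find winning probabilities that make one agent work under two simple rules. Describe his plan by $\varphi(t)$, his cumulative effort by date $t$ if he has not been told to stop. The function $\varphi$ is nondecreasing and $1$-Lipschitz, with $\varphi(0)=0$.

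\subsection{Deadline benchmark}

Suppose that the agent faces a deadline $T$ and learns of his success at once. To work at the last instant, he needs a winning probability of $c\,h(T)$. If he is offered this probability for any success before $T$, his payoff is
\[
c\,h(T)F(\varphi(T))-cA(\varphi(T))=c\int_0^{\varphi(T)}\big(h(T)-h(u)\big)\,dF(u).
\]
It is largest when he works without pause. He earns a rent, because all of his effort is paid at the rate needed for its last unit.

\subsection{Silence benchmark}

Now suppose that a success before some date $S\le T$ is announced only at $S$. The agent may then work after he has succeeded, and he must be compensated for it.

\begin{lemma}\label{l:bench}
Suppose that a success at date $s<T$ is announced at $s\vee S$ and earns the expected reward
\[
c\,h(T)+c\,\frac{F(S)}{f(S)}\,\one\{s<S\}.
\]
Then the plan $\varphi(t)=t$ is optimal for the agent.
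\end{lemma}

The rewards for the deadline and for the silence simply add up. Since payoffs are linear, the lemma also applies to a random deadline, with the rewards averaged over its distribution.

\section{Principal's choice of contest}

Section \ref{s:structure} states the main result. Section \ref{s:relaxed} derives an upper bound on effort, and Section \ref{s:impl} shows how to attain it. Section \ref{s:unique} describes what all optimal contests have in common.

\subsection{The structure of the optimal contest}\label{s:structure}

\begin{proposition}\label{p:main}
Let Assumption \ref{a:reg} hold and let $n\ge3$. There are dates $0\le S<T_0<T_1\le\bt$ such that the following \emph{overtime contest} is optimal among all contests.
\begin{enumerate}
\item An agent who succeeds at date $s$ is privately told so at $s\vee S$. The only other message announces the end of the contest. Each agent works until he receives a message.
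\item If some agents have succeeded by $T_0$, the winner is secretly drawn among them, by a lottery that favors successes before $S$. The contest then ends at a random date in $[T_0,T_1]$.
\item If nobody has succeeded by $T_0$, the first success wins and ends the contest. If there is none by $T_1$, the contest ends and the prize is withheld.
\end{enumerate}
The dates are the unique solution of \eqref{e:S}--\eqref{e:budget} with $T_0\in(0,\bt)$. The lottery and the random date are given in Section \ref{s:impl}.
\end{proposition}

All three dates are found from one equation in $T_0$. Given $T_0$, let
\[
k\coloneqq\frac1{1+g(T_0)F(T_0)},\qquad \mu\coloneqq A(T_0)-k\,h(T_0)F(T_0),
\]
and set
\begin{align}
S&=\min\big\{t\ge0:\ g(t)F(t)+1/\bF(t)\ge g(T_0)F(T_0)\big\},\label{e:S}\\
T_1&=\max\big\{t\le\bt:\ A(t)-h(t)/g(t)\le\mu\big\}.\label{e:T1}
\end{align}
Write $D\coloneqq M\wedge T_1$. The remaining condition is the \emph{budget equation}
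\begin{equation}\label{e:budget}
F(T_0)\,y+c\,\frac{F(S)^2}{f(S)}=\frac{1-\bF(T_0)^n}{n},
\qquad
y\coloneqq c\,h(T_0)+\E\Big[\Big(1-\frac{h(T_0)}{h(D)}\Big)^{+}\Big].
\end{equation}
Here $y$ will be the winning probability of an agent who succeeds between $S$ and $T_0$. The equation says that the rewards promised for regular time use up the prize whenever somebody succeeds in regular time.

As an example, let $\bF(t)=1/(1+t)$. Then
\[
S=\frac{(T_0-1)^+}{2},\qquad 1+T_1=\min\Big\{(1+T_0)e^{1/(1+T_0)},\ \frac1c\Big\}.
\]
For $n=3$ and $c=1/5$, the dates are $S\approx0.2$, $T_0\approx1.4$, and $T_1\approx2.6$. An agent who has not succeeded by $T_0$ is called to overtime with probability about $0.28$, although the prize is still available only with probability about $0.18$.

\subsection{Principal's relaxed problem}\label{s:relaxed}

Fix any contest and equilibrium, and measure an agent's time by his own cumulative effort. Given the other agents' thresholds and all randomization devices, four objects describe what happens to agent $i$:
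\begin{itemize}
\item his \emph{deadline} $T_i$, the total effort he exerts if he never succeeds;
\item his winning probability $x_i^0$ in that case;
\item his total effort $\tau_i(s)\ge s$ if he succeeds at effort level $s<T_i$;
\item his winning probability $x_i(s)$ in that case.
\end{itemize}
These objects are random and independent of $\theta_i$. Appendix \ref{app:not} constructs them formally.

The agent can always follow his equilibrium schedule at a slightly lower intensity. The next lemma records that this does not pay. It does not use Assumption \ref{a:reg}.

\begin{lemma}\label{l:ic}
In any equilibrium, $T_i\le\bt$ and $\tau_i(s)\le\bt$. Moreover, let $\psi\in C^1[0,\bt]$ be such that $\psi(0)=0$ and $\delta\coloneqq\psi/f$ is nondecreasing, and let $w\coloneqq\psi'/f$. Then
\begin{equation}\label{e:ic}
\begin{aligned}
&\E\int_0^{T_i}\big(x_i(s)-x_i^0\big)w(s)\,dF(s)\\
&\qquad\ge c\,\E\Big[h(T_i)\psi(T_i)+\int_0^{T_i}\!\!\int_s^{\tau_i(s)}\big(w(s)+\delta'(u)\big)\,du\,dF(s)\Big].
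\end{aligned}
\end{equation}
\end{lemma}

The relaxed problem keeps \eqref{e:ic} for a single function $\psi$. The expected effort of agent $i$ is $\E[A(T_i)+\int_0^{T_i}(\tau_i(s)-s)\,dF(s)]$. Add to it $1/c$ times the slack in \eqref{e:ic}, drop the nonpositive term $-\E[x_i^0\psi(T_i)]/c$, and sum over agents. This shows that expected total effort is at most
\begin{equation}\label{e:bound}
\begin{aligned}
&\frac1c\,\E\sum_i w(\theta_i)\,x_i(\theta_i)\one\{\theta_i<T_i\}\\
&\qquad+\sum_i\E\Big[J(T_i)+\int_0^{T_i}\!\!\int_s^{\tau_i(s)}L(s,u)\,du\,dF(s)\Big],
\end{aligned}
\end{equation}
where $J\coloneqq A-h\psi$ and $L(s,u)\coloneqq1-w(s)-\delta'(u)$. I set $w=0$ on $(\bt,\infty]$.

The bound separates the principal's three instruments. The value of giving the prize to a success at $s$ is $w(s)/c$. The value of a deadline $T$ is $J(T)$. The flow value of hiding at $u$ a success that occurred at $s$ is $L(s,u)$.

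I choose $\psi$ so that the principal is indifferent among all winners in regular time and among all deadlines in overtime:
\begin{equation}\label{e:psi}
\psi(t)=\begin{cases}
kF(t), & t\le T_0,\\
(A(t)-\mu)/h(t), & T_0\le t\le T_1,\\
\psi(T_1), & T_1\le t\le\bt.
\end{cases}
\end{equation}

\begin{lemma}\label{l:relaxed}
Let Assumption \ref{a:reg} hold, fix $T_0\in(0,\bt)$, and define $S$, $T_1$, and $\psi$ by \eqref{e:S}, \eqref{e:T1}, and \eqref{e:psi}. Then $S<T_0<T_1$. The function $w$ is continuous on $[0,\bt]$, constant on $[0,T_0]$, strictly decreasing on $[T_0,T_1]$, positive before $T_1$, and zero after $T_1$. In any equilibrium of any contest, expected total effort is at most
\[
\frac1c\E\,w(\theta_{\min})+n\mu+n\int_0^S\!\!\int_s^S L(s,u)\,du\,dF(s).
\]
Equality holds if and only if
\begin{itemize}
\item[(a)] for each $i$, \eqref{e:ic} binds and $x_i^0=0$;
\item[(b)] for each $i$, $T_i\in[T_0,T_1]$ and $\tau_i(s)=s\vee S$;
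\item[(c)] $\sum_iw(\theta_i)x_i(\theta_i)\one\{\theta_i<T_i\}=w(\theta_{\min})$.
\end{itemize}
\end{lemma}

\subsection{Real and mock overtime}\label{s:impl}

Condition (c) forces sudden death after $T_0$. A success at $s\in(T_0,T_1)$ therefore wins with probability $\Pb(M>s)$. By the deadline benchmark, a random deadline $T$ calls for the winning probability $\E[c\,h(T)\one\{T>s\}]$. The two agree when $T$ has the distribution $G$ defined by
\begin{equation}\label{e:G}
G(B)=\E\Big[\frac{\one\{D\in B\}}{c\,h(D)}\Big]\ \text{ for }B\subseteq(T_0,T_1],
\qquad G(\{T_0\})=1-G\big((T_0,T_1]\big).
\end{equation}

Real overtime gives an agent the deadline $D$ whenever $M>T_0$. Since $c\,h\le1$, the distribution $G$ puts more mass on $(T_0,T_1]$ than this. Mock overtime supplies the difference. If somebody has succeeded by $T_0$, the principal draws the end date from
\begin{equation}\label{e:H}
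H(B)=\frac{G(B)-\Pb(D\in B,\ M>T_0)}{\Pb(M\le T_0)}.
\end{equation}

The lottery has one parameter, $\beta$. With probability $1-\beta$, the winner is drawn uniformly among all agents who succeeded by $T_0$. With probability $\beta$, he is drawn uniformly among those who succeeded before $S$ if there are any, and among those who succeeded by $T_0$ otherwise.

\begin{lemma}\label{l:impl}
Let the dates $0\le S<T_0<T_1\le\bt$ satisfy \eqref{e:budget}. Suppose that $n\ge3$, or that $n=2$ and
\begin{equation}\label{e:two}
2c\,F(S)/f(S)\le F(T_0).
\end{equation}
Then $G$ and $H$ are probability distributions, and $G(\{T_0\})>0$. For some $\beta\in[0,1]$, it is an equilibrium of the overtime contest that each agent works until he receives a message. In this equilibrium $T_i$ has distribution $G$, and \eqref{e:ic} binds for every $\psi$ whose $w$ is constant on $[0,T_0]$.
\end{lemma}

Lemmas \ref{l:relaxed} and \ref{l:impl} together yield Proposition \ref{p:main}. The maximal total effort is
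\[
n\Big(\int A\,dG+\int_0^SF(u)\,du\Big).
\]

With two agents, the same argument shows that the overtime contest is optimal whenever a solution of \eqref{e:S}--\eqref{e:budget} satisfies \eqref{e:two}. This is always so if $S=0$. If \eqref{e:two} fails, even full priority for early successes cannot pay for the silent phase. I do not solve that case.

\subsection{Uniqueness and comparative statics}\label{s:unique}

\begin{proposition}\label{p:unique}
Let Assumption \ref{a:reg} hold and let $n\ge3$. Every optimal contest has the following properties.
\begin{enumerate}
\item The total effort of agent $i$ is $S\vee(\theta_i\wedge T_i)$, where $T_i$ is independent of $\theta_i$ and has distribution $G$.
\item If $\theta_{\min}\le T_0$, the prize goes to an agent with $\theta_i\le T_0$. If $T_0<\theta_{\min}<T_1$, it goes to the agent with the lowest threshold. Otherwise it is withheld.
\end{enumerate}
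\end{proposition}

The distribution $G$ has a positive density on $(T_0,T_1)$. This rules out contests with a fixed deadline or with no deadline. It also rules out cyclical contests, in which an unsuccessful agent stops only at the end of a cycle. Furthermore, $\Pb(T_i>t)>\Pb(M>t)$ for $t\in(T_0,T_1)$. So every optimal contest sometimes keeps an agent working beyond the effort level at which he could still win.

\begin{proposition}\label{p:cs}
Let Assumption \ref{a:reg} hold and let $n\ge3$. The date $T_0$ is strictly decreasing in $c$, and $S$ and $T_1$ are nonincreasing in $c$. There is no silent phase if $n\ge g(\bt)\lambda(0)/c$.
\end{proposition}

A lower $c$ is equivalent to a larger prize. Silence is an expensive way to buy effort, and the principal does without it when there are enough agents. She uses overtime for every prize size.

The analysis also covers agents who observe their own successes. They never work after a success, so $\tau_i(s)=s$ and the term with $L$ drops out of \eqref{e:bound}. With \eqref{e:S} replaced by $S=0$, the proof of Proposition \ref{p:main} then shows that an overtime contest is optimal for every $n\ge2$.

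\section{General hazard rates}\label{s:general}

Without Assumption \ref{a:reg}, the function $w$ need not be monotone, and the principal might prefer a later success to an earlier one. With many agents, however, the first success almost always comes early, and there $w$ is still monotone.

\begin{proposition}\label{p:general}
Drop Assumption \ref{a:reg}, and let $h$ be twice continuously differentiable. There are $t_*\in(0,\bt)$ and $n_0$, depending only on $F$ and $c$, with the following property. For every $n\ge n_0$, some overtime contest with $S=0$ and $T_1=t_*$ yields expected total effort within $\bF(t_*)^n/c$ of the supremum over all contests.
\end{proposition}

\section{Conclusion}

When failure is discouraging, a contest cannot turn the whole prize into effort. I have shown how the principal best limits the loss. She pools early successes in a lottery, ranks late ones by speed, and hides from the agents whether the prize is still available. One equation determines the dates that separate the phases.

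The exact optimum remains open in two cases: hazard rates that violate Assumption \ref{a:reg}, and two agents with a silent phase so long that \eqref{e:two} fails. The bound \eqref{e:bound} is valid in both.

\begin{thebibliography}{99}
\bibitem[Aoyagi(2010)]{aoyagi} Aoyagi, M. (2010). Information feedback in a dynamic tournament. \emph{Games and Economic Behavior}, 70:242--260.
\bibitem[Bergemann and Hege(2005)]{bh} Bergemann, D. and Hege, U. (2005). The financing of innovation: Learning and stopping. \emph{RAND Journal of Economics}, 36:719--752.
\bibitem[Bimpikis et~al.(2019)]{bem} Bimpikis, K., Ehsani, S., and Mostagir, M. (2019). Designing dynamic contests. \emph{Operations Research}, 67:339--356.
\bibitem[Border(1991)]{border} Border, K. (1991). Implementation of reduced form auctions: A geometric approach. \emph{Econometrica}, 59:1175--1187.
\bibitem[Ederer(2010)]{ederer} Ederer, F. (2010). Feedback and motivation in dynamic tournaments. \emph{Journal of Economics \& Management Strategy}, 19:733--769.
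\bibitem[Ely et~al.(2023)]{egkr} Ely, J., Georgiadis, G., Khorasani, S., and Rayo, L. (2023). Optimal feedback in contests. \emph{Review of Economic Studies}, 90:2370--2394.
\bibitem[Ely et~al.(2025)]{egr25} Ely, J., Georgiadis, G., and Rayo, L. (2025). Feedback design in dynamic moral hazard. \emph{Econometrica}, 93:597--621.
\bibitem[Ely et~al.(2026)]{egr26} Ely, J., Georgiadis, G., and Rayo, L. (2026). Prizes and feedback in dynamic contests. Working paper, Northwestern University, May 2026.
\bibitem[Halac et~al.(2017)]{hkl} Halac, M., Kartik, N., and Liu, Q. (2017). Contests for experimentation. \emph{Journal of Political Economy}, 125:1523--1569.
\bibitem[Myerson(1981)]{myerson} Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations Research}, 6:58--73.
\bibitem[Senkov(2022)]{senkov} Senkov, M. (2022). Setting interim deadlines to persuade. arXiv:2210.08294.
\end{thebibliography}

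\appendix
\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Notational conventions}\label{app:not}

Statements about random variables hold almost surely, and statements about $\tau_i(s)$ hold for almost every $s<T_i$.

All randomization devices are drawn at date $0$. Messages and termination are measurable, nonanticipating functions of the principal's device and the success dates. An agent's effort is a measurable, nonanticipating function of his device and his messages. Between successes nothing new is observed, so play is defined by induction on the number of successes.

Fix an equilibrium and an agent $i$. Let $\omega$ collect all devices and the thresholds of the other agents. For $d\in[0,\infty]$, let $a^d_t(\omega)$ be the effort that $i$'s strategy prescribes when his success is recorded at date $d$, where $d=\infty$ means never. Note that $a^d=a^\infty$ before $d$. Define
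\[
T_i=\int_0^\infty a^\infty_t\,dt,\qquad
d(s)=\inf\Big\{t:\int_0^ta^\infty_v\,dv\ge s\Big\},\qquad
\tau_i(s)=\int_0^\infty a^{d(s)}_t\,dt .
\]
Let $x_i(s)$ and $x_i^0$ be his winning probabilities when $d=d(s)$ and $d=\infty$. All of these are functions of $\omega$, so they are independent of $\theta_i$.

Finally, for $\psi$ as in Lemma \ref{l:ic}, we have $(h\psi)'=\bF\,(g\psi+w)$ and $\delta=h\psi/\bF$. Hence
\begin{equation}\label{e:ident}
\begin{gathered}
J'=\bF\,(1-g\psi-w),\qquad \delta'=g\psi+w+\psi/\bF,\\
L(s,u)=\frac{J'(u)-\psi(u)}{\bF(u)}-w(s).
\end{gathered}
\end{equation}

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{l:bench}]
Under the plan $\varphi$, the expected reward is
\[
c\,h(T)F(\varphi(T))+c\,\frac{F(S)}{f(S)}F(\varphi(S)).
\]
Expected effort is $\E[\theta\wedge\varphi(T)]+\E[(\varphi(S)-\theta)^+]=A(\varphi(T))+\int_0^{\varphi(S)}F(u)\,du$. The payoff is therefore
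\[
c\int_0^{\varphi(T)}\big(h(T)-h(u)\big)dF(u)+c\int_0^{\varphi(S)}\Big(\frac{F(S)}{f(S)}-\frac{F(u)}{f(u)}\Big)dF(u).
\]
The functions $h$ and $F/f$ are increasing. So the first term is largest at $\varphi(T)=T$, and the second at $\varphi(S)=S$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:ic}]
I drop the index $i$.

\emph{Step 1: A family of deviations.} Let $\varphi$ be nondecreasing and $1$-Lipschitz, with $\varphi(0)=0$. Given his messages, the agent can compute the effort $a_t$ that his equilibrium strategy prescribes, and its integral $u_t$. Let him exert $a_t\varphi'(u_t)$ instead. His true cumulative effort is then $\varphi(u_t)$.

He succeeds when $u_t$ reaches $s=\inf\{u:\varphi(u)\ge\theta\}$. This level is independent of $\omega$ and has distribution function $F\circ\varphi$. Everybody else observes exactly what they would observe in equilibrium if his threshold were $s$. His payoff is thus
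\[
U(\varphi)=\E\Big[\int_0^T\big(x(s)-c\varphi(\tau(s))\big)\,dF(\varphi(s))+\bF(\varphi(T))\big(x^0-c\varphi(T)\big)\Big].
\]
Equilibrium requires $U(\varphi)\le U(\mathrm{id})$. Expected equilibrium effort is finite, since the agent can secure a nonnegative payoff by never working.

\emph{Step 2: Bounds on effort.} Take $\varphi(u)=u\wedge\bt$ and compare outcomes for the same $(\omega,\theta)$. If $\theta<\bt$, the winning probability is unchanged, and the agent saves $c(\tau(\theta)-\bt)^+$ when $\theta<T$. If $\theta>\bt$, he loses at most $\one\{\theta<T\}$ and saves at least $c(\theta\wedge T-\bt)^+$. His gain is therefore at least
\[
c\,\E\big[(\tau(\theta)-\bt)^+\one\{\theta<T\wedge\bt\}\big]+\E\int_{\bt}^{T\vee\bt}\big(c\bF(u)-f(u)\big)\,du .
\]
The last integrand is strictly positive for $u>\bt$. Since the gain cannot be positive, $T\le\bt$ and $\tau(s)\le\bt$.

\emph{Step 3: The inequality.} For small $\varepsilon>0$, the function $\varphi_\varepsilon=\mathrm{id}-\varepsilon\delta$ has slope in $[0,1]$ on $[0,\bt]$. The density of $F\circ\varphi_\varepsilon$ is
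\[
f-\varepsilon(f\delta)'+o(\varepsilon)=f-\varepsilon\psi'+o(\varepsilon),
\]
uniformly on $[0,\bt]$. By Step 2 all terms in $U$ are bounded, so I can differentiate at $\varepsilon=0$:
\[
0\ge\E\Big[-\int_0^T(x(s)-c\tau(s))\psi'(s)\,ds+c\int_0^T\delta(\tau(s))\,dF(s)+\psi(T)(x^0-cT)+c\bF(T)\delta(T)\Big].
\]
Now substitute
\[
\bF\delta=h\psi,\qquad x^0\psi(T)=\int_0^Tx^0\psi'(s)\,ds,\qquad T\psi(T)=\int_0^Ts\psi'(s)\,ds+\int_0^T\delta(s)\,dF(s).
\]
Since $\psi'(s)\,ds=w(s)\,dF(s)$, the result is \eqref{e:ic}.

If effort is restricted to $\{0,1\}$, approximate $\varphi_\varepsilon$ uniformly by functions $\varphi_m$ with slopes in $\{0,1\}$. The densities of $F\circ\varphi_m$ are uniformly bounded and converge weak-$*$ to that of $F\circ\varphi_\varepsilon$. Hence $U(\varphi_m)\to U(\varphi_\varepsilon)$, and $U(\varphi_\varepsilon)\le U(\mathrm{id})$ still holds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:relaxed}]
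\emph{Step 1: The dates.} The function $gF+1/\bF$ is continuous and strictly increasing, and at $T_0$ it exceeds $g(T_0)F(T_0)$. Hence $S<T_0$.

Let $m\coloneqq A-h/g$. For $s<t$ we have $h(t)-h(s)=\int_s^tg\bF\le g(t)(A(t)-A(s))$, and so
\[
m(t)-m(s)\ge h(s)\Big(\frac1{g(s)}-\frac1{g(t)}\Big)>0 .
\]
Thus $m$ is continuous and strictly increasing. Since $kF(T_0)<1/g(T_0)$, we have $m(T_0)<\mu$. Hence $T_1>T_0$.

\emph{Step 2: The multiplier.} The function $\psi$ is continuous by the definition of $\mu$. On $[0,T_0]$ we have $w=k$. On $[T_0,T_1]$ we have $J=\mu$, so \eqref{e:ident} gives
\[
w=1-g\psi=\frac gh\,(\mu-m).
\]
This equals $k$ at $T_0$. It is positive before $T_1$, and it vanishes at $T_1$ if $T_1<\bt$. Therefore $\psi$ is continuously differentiable and nondecreasing, and $w=1-g\psi$ is strictly decreasing on $[T_0,T_1]$. Since $f$ is decreasing, $\psi/f$ is nondecreasing, and \eqref{e:bound} applies.

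\emph{Step 3: The deadline.} Before $T_0$, we have $J'=\bF\,(1-k(1+gF))>0$. On $(T_1,\bt]$, we have $J'=\bF\,(1-g\psi(T_1))<0$. So $J\le\mu$, with equality exactly on $[T_0,T_1]$.

\emph{Step 4: The feedback.} For $u\ge T_0$, \eqref{e:ident} gives $L(s,u)<0$. For $s\le u\le T_0$, it gives
\begin{equation}\label{e:L}
L(s,u)=k\big[g(T_0)F(T_0)-g(u)F(u)-1/\bF(u)\big],
\end{equation}
which is positive for $u<S$ and negative for $u>S$. So $\int_s^\tau L(s,u)\,du$ is maximized only at $\tau=s\vee S$. The maximum is nonnegative, and it is zero for $s\ge S$.

\emph{Step 5: The prize.} The function $w$ is nonnegative and nonincreasing, and the winning probabilities sum to at most one. So the first sum in \eqref{e:bound} is at most $w(\theta_{\min})$.

Steps 3--5 give the bound. Conditions (b) and (c) are the cases of equality in these steps. Given (b), we have $\psi(T_i)>0$, and (a) is the case of equality in \eqref{e:bound}.
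\end{proof}

\begin{proof}[Proof of Lemma \ref{l:impl}]
Let $p=F(S)$, $b=F(T_0)$, and $y_E=y+cF(S)/f(S)$. Suppose that the other agents work until they receive a message.

\emph{Step 1: The lottery.} Let $q$, $q_E$, and $q_L$ be the averages of $(1-z)^{n-1}$ over $[0,b]$, $[0,p]$, and $[p,b]$. Under the uniform lottery, a success in regular time wins with probability $(1-(1-b)^n)/(nb)=q$. If $S=0$, then \eqref{e:budget} says that $y=q=q_L$, and I take $\beta=0$.

Let $S>0$. Under the priority lottery, a success before $S$ wins with probability $q_E$, and a success between $S$ and $T_0$ wins with probability $q_L$. By \eqref{e:budget}, the three points $(q,q)$, $(q_E,q_L)$, and $(y_E,y)$ lie on the line
\[
\{(v_E,v_L):\ p\,v_E+(b-p)\,v_L=bq\}.
\]
I claim that $(y_E,y)$ lies between the other two. Since $y_E>y>0$, it suffices to show either $y_E-y\le q_E-q_L$ or $y_E/y\le q_E/q_L$.

For $n=2$, we have $q_E-q_L=b/2$, and the first inequality is \eqref{e:two}. For $n\ge3$, the bound $y\ge c\,h(T_0)\ge c\,h(S)$ gives
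\[
\frac{y_E}{y}\le1+\frac{F(S)}{f(S)h(S)}=\frac1{1-p}.
\]
Jensen's inequality and $(1-p/2)^2\ge1-p$ give
\[
\frac{q_E}{q_L}\ge\frac{(1-p/2)^{n-1}}{(1-p)^{n-1}}\ge(1-p)^{-(n-1)/2}\ge\frac1{1-p}.
\]
This proves the claim. So some $\beta\in[0,1]$ delivers the winning probabilities $(y_E,y)$. In all cases, $y\ge q_L>(1-b)^{n-1}=\Pb(M>T_0)$.

\emph{Step 2: The deadline.} By the definitions of $y$ and $G$,
\[
y=c\,h(T_0)\,G(\{T_0\})+\Pb(M>T_0)=\int c\,h\,dG .
\]
With Step 1, this gives $G(\{T_0\})>0$. So $G$ is a probability distribution. Since $c\,h\le1$ on $[0,\bt]$, so is $H$.

Consider an agent who never succeeds. If a rival succeeds by $T_0$, the end date is drawn from $H$. Otherwise the contest ends at $D$. By \eqref{e:H}, his deadline $T$ has distribution $G$.

\emph{Step 3: Incentives.} Effort after a message is useless, so a pure strategy is a plan $\varphi$. Let $Y(s)$ be the probability of winning when the plan would bring a success at date $s$. It equals $y_E$ before $S$, $y$ on $[S,T_0]$, $\Pb(M>s)$ on $(T_0,T_1)$, and zero afterwards. By \eqref{e:G} and Step 2, for almost every $s$,
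\[
Y(s)=\E\big[c\,h(T)\one\{s<T\}\big]+c\,\frac{F(S)}{f(S)}\one\{s<S\}.
\]
The agent's expected prize is $\int Y(s)\,dF(\varphi(s))$, and his expected effort is $\E A(\varphi(T))+\int_0^{\varphi(S)}F(u)\,du$. So his payoff is the $G$-average of the payoffs in Lemma \ref{l:bench}. The plan $\varphi(t)=t$ maximizes each of them.

\emph{Step 4: Equality in \eqref{e:ic}.} Let $w=w_0$ on $[0,T_0]$, so that $\psi=w_0F$ there. The left side of \eqref{e:ic} is
\[
\int Y(s)\psi'(s)\,ds=c\,\E[h(T)\psi(T)]+cF(S)\delta(S).
\]
The double integral on the right side is
\[
\int_0^S\big(w_0(S-s)+\delta(S)-\delta(s)\big)\,dF(s)=F(S)\delta(S),
\]
because $\int_0^Sw_0(S-s)\,dF(s)=\int_0^Sw_0F(s)\,ds=\int_0^S\delta\,dF$. The two sides are equal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
By Step 1 of the proof of Lemma \ref{l:relaxed}, equations \eqref{e:S} and \eqref{e:T1} define $S$ and $T_1$ as continuous functions of $T_0\in[0,\bt]$. Near $T_0=0$ we have $S=0$. At $T_0=0$ we have $T_1>0$, because $m(0)<0=\mu$. Let
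\[
\Gamma(T_0)\coloneqq y+\frac{cF(S)^2}{f(S)F(T_0)}-\frac{1-\bF(T_0)^n}{nF(T_0)},
\]
so that \eqref{e:budget} reads $\Gamma(T_0)=0$. The function $\Gamma$ is continuous on $(0,\bt]$, and
\[
\lim_{T_0\downarrow0}\Gamma(T_0)=h(0)\,\E\big[c-1/h(D)\big]<0,
\]
since $D\le\bt$, with strict inequality with positive probability. At $T_0=\bt$ we have $y=1$, and the last fraction is below one. So $\Gamma(\bt)>0$, and $\Gamma$ has a root in $(0,\bt)$.

Take any root. By Lemma \ref{l:impl}, the corresponding overtime contest has the stated equilibrium and satisfies condition (a) of Lemma \ref{l:relaxed}. It satisfies (b) by construction. It satisfies (c) because $w$ is constant on $[0,T_0]$, the first success wins in a real overtime, and $w=0$ after $T_1$. Hence it attains the upper bound and is optimal.

Let $T_0'$ be another root. Its contest is also optimal, and its deadline has an atom at $T_0'$. Condition (b) for the root $T_0$ gives $T_0'\ge T_0$. By symmetry, $T_0'=T_0$.
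\end{proof}

\begin{proof}[Proof of Proposition \ref{p:unique}]
An optimal contest satisfies (a)--(c) of Lemma \ref{l:relaxed}. Condition (b) gives the formula for effort. If $\theta_{\min}<T_1$, then $w(\theta_{\min})>0$, and (c) requires the whole prize to go to agents with $w(\theta_i)=w(\theta_{\min})$. If $\theta_{\min}>T_1$, nobody succeeds, and $x_i^0=0$. Given the shape of $w$, this proves part 2. In particular,
\[
\E\big[x_i(s)\one\{s<T_i\}\big]=\Pb(D>s)\quad\text{for almost every }s>T_0 .
\]

It remains to find the distribution of $T_i$. Let $\zeta\in C^1[0,\bt]$ vanish on $[0,T_0]$. By \eqref{e:ident}, $\delta'$ is continuous and strictly positive on $[0,\bt]$. So Lemma \ref{l:ic} applies to both $\psi+\varepsilon\zeta$ and $\psi-\varepsilon\zeta$ for small $\varepsilon$. Inequality \eqref{e:ic} is linear in the test function and binds at $\psi$. It therefore holds with equality for $\zeta$.

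For $\zeta$ the double integral vanishes, because $\tau_i(s)=s\vee S$ and $S<T_0$. Hence
\[
c\,\E[h(T_i)\zeta(T_i)]=\int_{T_0}^{\bt}\Pb(D>s)\zeta'(s)\,ds=\E\,\zeta(D).
\]
Such functions $\zeta$ determine a finite measure on $(T_0,\bt]$. So the distribution of $T_i$ agrees with $G$ there. By (b), the remaining mass is at $T_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cs}]
Fix $T_0$. Then $S$, $\mu$, and $t^\circ\coloneqq\sup\{t\ge0:m(t)\le\mu\}$ do not depend on $c$, and
\[
y=c\,h(T_0)+\E\Big[\Big(1-h(T_0)\max\{\lambda(M\wedge t^\circ),\,c\}\Big)^+\Big].
\]
As $c$ rises, the expectation falls at a rate of at most $h(T_0)\Pb(M>T_0)<h(T_0)$. So $\Gamma(T_0)$ is strictly increasing in $c$.

After an increase in $c$, the old root either is no longer below $\bt$ or has $\Gamma>0$. Since $\Gamma$ is negative near zero and has a unique root, the new root is smaller in both cases.

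By \eqref{e:S}, $S$ is nondecreasing in $T_0$. The function $A-khF$ has derivative $\bF\,(1-k(1+gF))$, so $\mu=\max_{t\ge0}\,[A(t)-kh(t)F(t)]$. As $k$ decreases in $T_0$, $\mu$ increases in $T_0$. Thus both $\mu$ and $\bt$ decrease in $c$, and $T_1$ is nonincreasing in $c$.

Finally, \eqref{e:budget} implies $c\,h(0)F(T_0)\le1/n$. So $g(T_0)F(T_0)\le g(\bt)\lambda(0)/(nc)$. If this is at most one, then $S=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:general}]
Lemmas \ref{l:ic} and \ref{l:impl} and the bound \eqref{e:bound} do not use Assumption \ref{a:reg}.

\emph{Step 1: The contest.} On $[0,\bt]$, let $g_-=\min g>0$, $g_+=\max g$, and $\gamma=\max|g'|$. Choose $0<t_*<t_2<\bt$ such that
\[
g_+F(t_2)\le\tfrac12,\qquad \gamma F(t_2)<\tfrac12\,g_-f(t_2),\qquad g_+F(t_*)\le\tfrac12\,g_-F(t_2).
\]
Let $n\ge n_0\coloneqq\max\{3,\,1/(c\,h(t_*)F(t_*))\}$. Fix $S=0$ and $T_1=t_*$, and define $\Gamma$ as in the proof of Proposition \ref{p:main}. It is again continuous and negative near zero, and
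\[
\Gamma(t_*)>c\,h(t_*)-\frac1{nF(t_*)}\ge0 .
\]
So \eqref{e:budget} holds for some $T_0\in(0,t_*)$, and Lemma \ref{l:impl} provides an overtime contest.

\emph{Step 2: The multiplier.} Define $k$ and $\mu$ from $T_0$ as before. Let $\psi=kF$ on $[0,T_0]$, and continue $\psi$ to $[T_0,\bt]$ as the solution of
\[
\psi'=f\,(1-g\psi)^+ .
\]
Then $\psi$ is continuously differentiable, $0\le w\le1$, and $\psi\le F$. On $[0,t_2]$ we have $w\ge1/2$, and so
\[
(g\psi)'\ge\tfrac12\,g_-f(t_2)-\gamma F(t_2)>0 .
\]
Thus $w$ is nonincreasing on $[0,t_2]$. For $t\in[t_2,\bt]$,
\[
g(t)\psi(t)\ge\tfrac12\,g_-F(t_2)\ge g(t_*)\psi(t_*),
\]
so $w(t)\le w(t_*)$. Hence $\max_iw(\theta_i)=w(\theta_{\min})$ whenever $\theta_{\min}<t_*$.

\emph{Step 3: The comparison.} On $[0,T_0]$, we have $J'=\bF\,\big(g(T_0)\psi(T_0)-g\psi\big)\ge0$. Further, $J'=0$ on $[T_0,t_2]$ and $J'\le0$ afterwards. So $J\le\mu$, with equality on $[T_0,t_*]$.

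Also, $L(s,u)<0$ for all $s\le u$. For $u\ge T_0$ this follows from \eqref{e:ident}. For $u<T_0$ it follows from \eqref{e:L} and $g(T_0)F(T_0)\le1/2$. By \eqref{e:bound}, every contest therefore yields at most
\[
n\mu+\frac1c\E\max_iw(\theta_i)\le n\mu+\frac1c\E\big[w(\theta_{\min})\one\{\theta_{\min}<t_*\}\big]+\frac{\bF(t_*)^n}{c}.
\]

In the contest of Step 1, \eqref{e:ic} binds, $x_i^0=0$, $\tau_i(s)=s$, and $T_i\in[T_0,t_*]$. So its expected total effort equals \eqref{e:bound}, which is the sum of the first two terms on the right.
\end{proof}

\end{document}
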